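# A short proof of borderline gradient continuity for the normalized p-parabolic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akman, Banerjee and Munive proved that viscosity solutions of $\Delta_p^Nu-u_t=f$ have a continuous spatial gradient, with potential estimates, when $f\in L(n+2,1)$. Their proof separates a degenerate phase from a nondegenerate one. We give a proof that consists of one compactness argument and one linear recursion. It yields a single pointwise estimate, which implies their gradient bound, their time estimate and a sharper modulus of continuity than their argument gives.

## 1. Introduction

Let $1<p<\infty$ and consider

$$
\Delta_p^Nu-u_t=f\quad\text{in }Q_1,\qquad 
\Delta_p^Nu=\Delta u+(p-2)\frac{\langle D^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2}.
\tag{1}
$$

We write $X=(x,t)$, $Q_r(X)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0,0)$. Fix $q\in[n+1,\infty)$; the main case is $q=n+1$. We assume $f\in L^q(Q_1)$ and extend $f$ by zero. A *solution* is a $W^{2,1,q}$ viscosity solution, as defined in Section 2. Put

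$$
g(X,s)=\Big(\frac1{|Q_s|}\int_{Q_s(X)}|f|^q\Big)^{1/q},\qquad 
\mathbf P(X,r)=\int_0^r g(X,s)\,ds .
$$

### Known results

Jin and Silvestre [JS] proved that viscosity solutions of the homogeneous equation are locally $C^{1,\gamma}$, in the parabolic sense, for some $\gamma>0$. Let $\beta=\beta(n,p)\in(0,1]$ be the supremum of such exponents $\gamma\le 1$. As in [ABM], **we fix any $\alpha\in(0,\beta)$**. Unless stated otherwise, constants $C$ depend only on $n,p,q,\alpha$.

Attouchi and Parviainen [AP] treated bounded continuous $f$, using Ishii–Lions estimates for the equations satisfied by $u-b\cdot x$. The borderline case $f\in L(n+2,1)$ is due to Akman, Banerjee and Munive [ABM, Theorem 2.5], following the elliptic work of Banerjee and Munive [BM].

The proof in [ABM] is the only one I know. It has two approximation lemmas and two iterations, joined by a stopping time. Its three stability arguments each solve an auxiliary fully nonlinear Dirichlet problem, and it also needs a reduction of the class of test functions.

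### Results

For $\rho,R>0$ define

$$
\mu_\rho(s)=\min\{1,(\rho/s)^\alpha\},\qquad
\omega_R(X,\rho)=\mu_\rho(R)\,\frac{\operatorname{osc}_{Q_R(X)}u}{R}+\int_0^{2R}\mu_\rho(s)\,g(X,s)\,ds .
$$

**Theorem 1.** *Let $u$ be a solution of (1). Suppose that $\overline{Q_R(X)}\subset Q_1$ and $\mathbf P(X,2R)<\infty$. Then $u$ is differentiable in space at $X$, and*

$$
\operatorname*{osc}_{(y,\tau)\in Q_\rho(X)}\big(u(y,\tau)-\nabla u(X)\cdot y\big)\le C\rho\,\omega_R(X,\rho)
\qquad\text{for }0<\rho\le R .
\tag{2}
$$

The two theorems of [ABM] follow in this form.

**Corollary 2.** *Let $u$ be a solution of (1) and put $U=\|u\|_{L^\infty(Q_{3/4})}$. Let $X_1,X_2\in Q_{1/2}$ with $t_2\le t_1$, and put $d=|x_1-x_2|+|t_1-t_2|^{1/2}$.*

*(i) If $q=n+1$ and $f\in L(n+2,1)$, then $\nabla u$ is continuous in $Q_1$, and*

$$
|\nabla u(X_1)|\le C\big(U+\mathbf P(X_1,\tfrac12)\big),
\tag{3}
$$

$$
|\nabla u(X_1)-\nabla u(X_2)|\le C\Big(Ud^{\alpha}+\max_{i=1,2}\big[d^{3\alpha/4}\,\mathbf P(X_i,\tfrac12)+\mathbf P(X_i,d^{1/4})\big]\Big),
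\tag{4}
$$

$$
|u(X_1)-u(X_2)|\le C\big(U+\mathbf P(X_1,\tfrac12)\big)\,|t_1-t_2|^{1/2}\qquad\text{if }x_1=x_2 .
\tag{5}
$$

*(ii) Let $q>n+2$ and $\sigma=1-\frac{n+2}q$. Take $\alpha\ne\sigma$, and put $\alpha_0=\min\{\alpha,\sigma\}$ and $K=U+\|f\|_{L^q}$. Then $|\nabla u(X_1)|\le CK$ and $|\nabla u(X_1)-\nabla u(X_2)|\le CKd^{\alpha_0}$. If $x_1=x_2$, then $|u(X_1)-u(X_2)|\le CKd^{1+\alpha_0}$.*

### What is new

The main contribution is the proof. The estimate (2) is also sharper than the corresponding expansion in [ABM]. The proof rests on three observations.

1. A one-sided Lipschitz inequality for the operator, (6) below, reduces stability to the maximum principle. It covers zero, bounded and unbounded slopes at once, and no auxiliary problem is solved.
2. Flatness need only improve at *some* radius in a fixed range. This requires no estimate that is uniform in the slope, so the two phases and the stopping time disappear.
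3. The resulting recursion is linear, and one weighted sum of it gives all the estimates.

Solution-dependent radii are used by Sobral, Teixeira and Urbano [STU] for the homogeneous elliptic $p$-Laplace equation, following earlier work of Sobral and Teixeira. Here that device is combined with an unbounded source term. The two limit equations in Lemma 3 appear already in [APR, AP], and the compactness method goes back to Caffarelli. No lemma of [ABM], [BM] or [AP] is used.

### A point about the statement in [ABM]

The argument of [ABM] gives the modulus

$$
\big(U+\sup\mathbf P(\cdot,1)\big)\,d^{\alpha/4}+\sup\mathbf P(\cdot,4d^{1/4}).
$$

See the function $K_0$ in their proof, and the elliptic statement [BM, Theorem 2.2]. Estimate (4) is stronger than this.

In the displayed statement of [ABM, Theorem 2.5], the term $d^{\alpha/4}\sup\mathbf P(\cdot,1)$ is missing, apparently by a misprint. The appendix proves that printed inequality as well whenever $\beta\ge1/6$. I do not claim it unconditionally. The appendix also shows that its validity would force a gradient Hölder exponent of at least $1/8$ for the homogeneous equation, for all $n$ and $p$. Nothing else depends on the appendix.

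## 2. Definitions and quoted results

For a symmetric matrix $M$ put

$$
F(\xi,M)=\operatorname{tr}M+(p-2)\frac{\langle M\xi,\xi\rangle}{|\xi|^2}\quad(\xi\neq0),\qquad 
F(0,M)=\max_{|e|=1}F(e,M).
$$

Thus $F$ is the upper semicontinuous envelope of the operator, and $F(c\xi,M)=F(\xi,M)$ for $c\ne0$. Let

$$
\mathcal M(M)=\sup\big\{\operatorname{tr}(AM):\ \min\{1,p-1\}I\le A\le\max\{1,p-1\}I\big\}
$$

be Pucci's maximal operator. It is subadditive, and $F(\xi,M+N)\le F(\xi,M)+\mathcal M(N)$.

A continuous function $w$ satisfies $H(\nabla w,D^2w)-w_t\ge f$ in the *$W^{2,1,q}$ viscosity sense* if

$$
\operatorname*{ess\,lim\,sup}_{X\to X_0}\big(H(\nabla\psi,D^2\psi)-\psi_t-f\big)\ge0
$$

whenever $\psi\in W^{2,1,q}_{\rm loc}$ and $w-\psi$ has an interior local maximum at $X_0$. A function $u\in C(Q_1)$ is a solution of (1) if both $(u,f)$ and $(-u,-f)$ satisfy this with $H=F$. Every solution in the sense of [ABM] is a solution in this sense.

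For continuous $f$, *ordinary* viscosity solutions are defined in the same way, with $\psi\in C^2$ and the inequality evaluated at $X_0$. For the equations in (A)–(C) below, the viscosity inequalities extend from the interior to the top $t=T$ of a cylinder by the usual penalization $\varepsilon/(T-t)$.

We quote three results, whose counterparts are also inputs to [ABM]. In (A) and (B), the inequalities are meant in the $W^{2,1,q}$ viscosity sense.

**(A) Aleksandrov–Bakelman–Pucci–Krylov–Tso maximum principle** ([CFKS], [CKS, §2]). If $w\in C(\overline{Q_r(X_0)})$ satisfies $\mathcal M(D^2w)+L|\nabla w|-w_t\ge f$ in $Q_r(X_0)$, then

$$
w(X_0)\le\max_{\partial_pQ_r(X_0)}w+C(n,p,q,L,r)\,\|f\|_{L^q(Q_r(X_0))}.
$$

Here $\partial_p$ denotes the parabolic boundary.

**(B) Krylov–Safonov estimate** ([CKS, §5]). If both $w$ and $-w$ satisfy $\mathcal M(D^2w)-w_t\ge-|f|$ in $Q_1$, then $w$ is Hölder continuous on $\overline{Q_{1/2}}$. The exponent depends only on $n,p,q$, and the norm is at most $C(\|w\|_{L^\infty(Q_1)}+\|f\|_{L^q(Q_1)})$.

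To state the third result, define the *excess*

$$
E(u,r)=\frac1r\min_{b\in\mathbb R^n}\operatorname*{osc}_{Q_r}\,(u-b\cdot x).
$$

The minimum exists because $\operatorname{osc}_{Q_r}(b\cdot x)=2r|b|$. The excess is continuous under uniform convergence and is unchanged by adding an affine function of $x$. Also, $rE(u,r)$ is nondecreasing in $r$.

**(C) The homogeneous equation** ([JS, Theorem 1.1]). We have $\beta>0$. Since $\alpha<\beta$, every ordinary viscosity solution of $h_t=\Delta_p^Nh$ in $Q_{1/2}$ satisfies $E(h,r)=o(r^\alpha)$ as $r\to0$.

We need no uniformity in $h$ in (C).

## 3. Proof of Theorem 1

For each pair $(\xi_0,M_0)$ there is $L\ge0$ such that

$$
F(\xi,M)\le F(\xi_0,M_0)+L|\xi-\xi_0|+\mathcal M(M-M_0)\qquad\text{for all }\xi,M.
\tag{6}
$$

Indeed, $F(\xi,M)\le F(\xi,M_0)+\mathcal M(M-M_0)$. If $\xi_0\ne0$, the function $F(\cdot,M_0)$ is bounded on $\mathbb R^n$ and smooth near $\xi_0$, so a large $L$ works. If $\xi_0=0$, this function attains its maximum at $\xi_0$, so $L=0$ works.

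**Lemma 3 (compactness).** *Let $u_k$ be solutions in $Q_1$ with right-hand sides $f_k\to0$ in $L^q(Q_1)$. Let $b_k\in\mathbb R^n$, and suppose that $v_k=u_k-b_k\cdot x$ satisfies $|v_k|\le1$. Then a subsequence of $v_k$ converges uniformly on $\overline{Q_{1/2}}$ to a function $v$ with $E(v,r)=o(r^\alpha)$ as $r\to0$.*

*Proof.* Since $F(\xi,M)\le\mathcal M(M)$ for all $\xi$, (B) applies to $v_k$. Put $\varepsilon_k=(1+|b_k|)^{-1}$ and $a_k=\varepsilon_kb_k$. Along a subsequence, $v_k\to v$ uniformly on $\overline{Q_{1/2}}$ and $(a_k,\varepsilon_k)\to(a,\varepsilon)$, where $|a|+\varepsilon=1$.

We claim that, in the ordinary viscosity sense,

$$
F(a+\varepsilon\nabla v,D^2v)-v_t\ge0\quad\text{in }Q_{1/2}.
\tag{7}
$$

Suppose not. Then there are $\phi\in C^2$ and an interior local maximum $X_0$ of $v-\phi$ such that

$$
F(\xi_0,M_0)<\phi_t(X_0),\qquad\text{where }\xi_0=a+\varepsilon\nabla\phi(X_0),\quad M_0=D^2\phi(X_0).
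$$

Adding $|x-x_0|^4+(t-t_0)^2$ to $\phi$ makes the maximum strict. Multiply the gradient argument of $F$ by $\varepsilon_k\le1$ and apply (6). For every vector $\eta$ and symmetric matrix $N$, this gives

$$
F(b_k+\nabla\phi+\eta,\,D^2\phi+N)-\phi_t\le\mathcal M(N)+L|\eta|+e_k,
\tag{8}
$$

where

$$
e_k=F(\xi_0,M_0)-\phi_t+L\,|a_k+\varepsilon_k\nabla\phi-\xi_0|+\mathcal M(D^2\phi-M_0).
$$

Near $X_0$, the functions $e_k$ converge uniformly to a continuous function that is negative at $X_0$. So we can fix a small $r$ such that $e_k\le0$ in $Q_r(X_0)$ for all large $k$, and

$$
(v-\phi)(X_0)>\max_{\partial_pQ_r(X_0)}(v-\phi).
\tag{9}
$$

If $\psi$ is a test function for $w_k=v_k-\phi$, then $b_k\cdot x+\phi+\psi$ is a test function for $u_k$. Hence (8), with $\eta=\nabla\psi$ and $N=D^2\psi$, shows that for large $k$

$$
\mathcal M(D^2w_k)+L|\nabla w_k|-\partial_tw_k\ge f_k\quad\text{in }Q_r(X_0)
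$$

in the $W^{2,1,q}$ viscosity sense. By (A), $w_k(X_0)\le\max_{\partial_pQ_r(X_0)}w_k+o(1)$. Letting $k\to\infty$ contradicts (9), so (7) holds. The same argument for $-u_k$ gives (7) with $(-v,-a)$ in place of $(v,a)$.

If $\varepsilon>0$, then $v+\varepsilon^{-1}a\cdot x$ solves the homogeneous equation, and (C) gives the conclusion. If $\varepsilon=0$, then $|a|=1$ and $v_t=\Delta v+(p-2)\langle D^2v\,a,a\rangle$. This is the heat equation after a linear change of the space variables. So $v$ is smooth, and $E(v,r)=O(r)=o(r^\alpha)$. ∎

In the rest of this section, $g(s)$ means $g((0,0),s)$.

**Lemma 4 (decay at some radius).** *There is $\delta=\delta(n,p,q,\alpha)\in(0,\frac12]$ with the following property. For every bounded solution $u$ of (1) there is $\theta\in[\delta,\frac12]$ such that*

$$
E(u,\theta)\le\tfrac12\,\theta^\alpha\big(E(u,1)+\delta^{-1}g(1)\big).
$$

*Proof.* Otherwise, for each $k\ge2$ there is a bounded solution $u_k$, with right-hand side $f_k$ and averages $g_k$, such that

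$$
E(u_k,\theta)>\tfrac12\theta^\alpha N_k\quad\text{for all }\theta\in[\tfrac1k,\tfrac12],
\qquad N_k:=E(u_k,1)+k\,g_k(1).
$$

Here $N_k\ge\frac12E(u_k,\frac12)>0$. Dividing $u_k$ and $f_k$ by $N_k$ preserves the equation, so we may assume $N_k=1$. Then $f_k\to0$ in $L^q(Q_1)$. After adding a constant to $u_k$, we also have $|u_k-b_k\cdot x|\le1$ in $Q_1$ for some $b_k$.

The limit $v$ given by Lemma 3 satisfies $E(v,\theta)\ge\frac12\theta^\alpha$ for every $\theta\in(0,\frac12]$. This contradicts $E(v,\theta)=o(\theta^\alpha)$. ∎

*Proof of Theorem 1.* Translate $X$ to the origin and write $\omega(\rho)=\omega_R(X,\rho)$. For $r\le R$, the function $r^{-1}u(rx,r^2t)$ is a bounded solution in $Q_1$ with right-hand side $rf(rx,r^2t)$. Repeated use of Lemma 4 therefore gives radii with $r_0=R$ and $\delta r_k\le r_{k+1}\le r_k/2$, such that $E_k=E(u,r_k)$ satisfies

$$
E_{k+1}\le\tfrac12\Big(\frac{r_{k+1}}{r_k}\Big)^{\alpha}\big(E_k+\delta^{-1}r_k\,g(r_k)\big).
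$$

*Summing the recursion.* Let $0<\rho\le R$ and $\mu=\mu_\rho$. Since $s^\alpha\mu(s)$ is nondecreasing,

$$
\mu(r_{k+1})E_{k+1}\le\tfrac12\,\mu(r_k)E_k+\tfrac1{2\delta}\,r_k\,\mu(r_k)g(r_k).
\tag{10}
$$

For $s\in(r_k,2r_k)$ we have $\mu(r_k)\le2\mu(s)$ and $g(r_k)\le2^{(n+2)/q}g(s)\le4g(s)$. These intervals are disjoint, so

$$
\sum_{k\ge0} r_k\,\mu(r_k)g(r_k)\le8\int_0^{2R}\mu g\,ds .
$$

Sum (10) over $0\le k<m$, absorb the first term on the right, and let $m\to\infty$. We obtain

$$
\sum_{k\ge0}\mu_\rho(r_k)E_k\le2\mu_\rho(R)E_0+\frac8\delta\int_0^{2R}\mu_\rho\, g\,ds\le\frac8\delta\,\omega(\rho).
\tag{11}
$$

The choice $\rho=R$ shows that $\sum E_k<\infty$.

*Convergence of the slopes.* Let $b_k$ attain the minimum in $E_k$. Comparing oscillations on $Q_{r_{k+1}}$ gives

$$
2r_{k+1}|b_{k+1}-b_k|\le r_{k+1}E_{k+1}+r_kE_k\le2r_kE_k .
$$

Thus $b_k$ converges to some $b$, and $|b-b_k|\le\delta^{-1}\sum_{j\ge k}E_j$.

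Given $\rho\in(0,R]$, choose $k$ with $r_{k+1}<\rho\le r_k$. Then $\mu_\rho(r_j)\ge\delta$ for all $j\ge k$. By (11),

$$
\frac1\rho\operatorname*{osc}_{Q_\rho}(u-b\cdot x)\le\frac{r_k}\rho E_k+2|b-b_k|
\le\frac3\delta\sum_{j\ge k}E_j\le\frac{24}{\delta^3}\,\omega(\rho).
$$

By dominated convergence, $\omega(\rho)\to0$ as $\rho\to0$. Hence $u(\cdot,0)$ is differentiable at $0$ with gradient $b$, and (2) holds. ∎

## 4. Proof of Corollary 2

**Two consequences of (2).** Let $X_1,X_2$ satisfy the hypotheses of Theorem 1 with the same $R$, and let $t_2\le t_1$. Taking $\rho=R$ in (2) gives

$$
|\nabla u(X_i)|\le C\,\omega_R(X_i,R).
\tag{12}
$$

We also have

$$
|\nabla u(X_1)-\nabla u(X_2)|\le C\big(\omega_R(X_1,d)+\omega_R(X_2,d)\big).
\tag{13}
$$

To see this, note that $\omega_R(X,\cdot)$ is nondecreasing and $\omega_R(X,2d)\le2\omega_R(X,d)$. If $2d>R$, then (13) follows from (12). If $2d\le R$, apply (2) on the nested cylinders $Q_d(X_2)\subset Q_{2d}(X_1)$. The two bounds together control the oscillation of $(\nabla u(X_1)-\nabla u(X_2))\cdot y$ on $Q_d(X_2)$, which equals $2d\,|\nabla u(X_1)-\nabla u(X_2)|$.

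**Part (i).** Let $V(\tau)=|\{|f|>\tau\}|$. The hypothesis $f\in L(n+2,1)$ means that $\int_0^\infty V^{1/(n+2)}d\tau<\infty$. Minkowski's inequality applied to $|f|=\int_0^\infty\mathbf 1_{\{|f|>\tau\}}\,d\tau$ gives, for every $X$,

$$
g(X,s)\le G(s):=\int_0^\infty\min\Big\{1,\frac{V(\tau)}{|B_1|\,s^{n+2}}\Big\}^{\frac1{n+1}}d\tau .
$$

Integrating first in $s$,

$$
\int_0^\infty G(s)\,ds=(n+2)\int_0^\infty\Big(\frac{V(\tau)}{|B_1|}\Big)^{\frac1{n+2}}d\tau<\infty .
$$

So Theorem 1 applies at every point of $Q_1$. On a compact subset of $Q_1$ we can use a single $R$, and then $\omega_R(X,\rho)\to0$ uniformly in $X$, because $\int\mu_\rho G\,ds\to0$. By (13), $\nabla u$ is continuous in $Q_1$.

Now let $X\in Q_{1/2}$ and $R=\frac14$. Then $\overline{Q_R(X)}\subset Q_{3/4}$, and $\omega_{1/4}(X,\rho)\le8U+\mathbf P(X,\frac12)$ for all $\rho$.

- Estimate (3) follows from (12).
- Estimate (4) follows from (13), since $\mu_d(\frac14)\le4d^\alpha$, $\mu_d\le1$, and $\mu_d(s)\le d^{3\alpha/4}$ for $s\ge d^{1/4}$.
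- For (5), let $x_1=x_2$. If $d\le\frac14$, then $X_2\in\overline{Q_d(X_1)}$, and (2) gives $|u(X_1)-u(X_2)|\le Cd\,\omega_{1/4}(X_1,d)$. If $d>\frac14$, then $|u(X_1)-u(X_2)|\le8Ud$.

**Part (ii).** Here $g(X,s)\le C\|f\|_{L^q}\,s^{\sigma-1}$. Integrating gives $\omega_{1/4}(X,\rho)\le CK\rho^{\alpha_0}$ for $X\in Q_{1/2}$ and $0<\rho\le2$. Insert this into (12), (13) and the argument for (5). ∎

## Appendix. The inequality as printed in [ABM]

Keep the setting of Corollary 2(i), and note that $d<2$. The second inequality displayed in [ABM, Theorem 2.5] is

$$
|\nabla u(X_1)-\nabla u(X_2)|\le C\big(Ud^{\alpha/4}+S\big),\qquad S=\sup_{Y\in Q_1}\mathbf P(Y,4d^{1/4}).
\tag{14}
$$

**Proposition 5.**

*(a) For all $n$ and $p$, (14) holds with the radius $4d^{1/4}$ replaced by $d^{\nu}$, where $\nu=\frac{3\alpha}{4(1+\alpha)}$.*

*(b) Inequality (14) holds as printed if $\beta>\frac{1+\alpha}{7+\alpha}$. In particular, it holds for every $\alpha\in(0,\beta)$ if $\beta\ge\frac16$.*

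*(c) Suppose that (14) holds for ordinary viscosity solutions with bounded continuous $f$. (This is the setting of [AP], which [ABM] treats as a special case.) Then the gradient of every ordinary viscosity solution of the homogeneous equation is locally Hölder continuous with exponent $\frac{1+\alpha}8$.*

*Proof.* (a) Take $R=d^\nu/8$ in (13), and use $\alpha-\nu(1+\alpha)=\alpha/4$.

(b) Put $\gamma=\frac{1+\alpha}{7+\alpha}$, $\kappa=\frac{1-\alpha}8$ and $\lambda=d^{1/4}$. For $Y\in Q_1$,

$$
\lambda\, g(Y,\lambda)\le4\int_\lambda^{2\lambda}g(Y,s)\,ds\le4S .
$$

If $\lambda\le s\le\frac12$, then $Q_s(X_i)$ is covered by at most $C(s/\lambda)^{n+2}$ cylinders $Q_\lambda(Y)$ with $Y\in Q_1$. Hence $g(X_i,s)\le CS/\lambda$ for such $s$.

Since $\gamma<\beta$, we may use (13) with $\gamma$ in place of $\alpha$. Take $R=d^\kappa/8$ and split the integral at $\lambda$. This gives

$$
|\nabla u(X_1)-\nabla u(X_2)|\le C\Big(U\,d^{\gamma-\kappa(1+\gamma)}+S+S\,d^{\gamma+\kappa(1-\gamma)-1/4}\Big).
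$$

Because $\gamma(1-\kappa)=\frac{1+\alpha}8$, the two exponents are $\alpha/4$ and $0$, which proves (14). If $\beta\ge\frac16$, then $\gamma<\frac{1+\beta}{7+\beta}\le\beta$.

(c) Let $h$ solve the homogeneous equation. By [JS], after localizing and rescaling we may assume that $\nabla h$ is continuous in $Q_1$ and that $h$ is $1$-Lipschitz there for the parabolic distance. Given $X_1,X_2\in Q_{1/2}$, subtract a constant so that $h(X_1)=0$.

Let $\Phi(z)=\varepsilon\arctan(z/\varepsilon)$. Composing test functions with $\Phi^{-1}$ shows that $u=\Phi(h)$ is an ordinary viscosity solution of (1) with

$$
f=(p-1)\,\Phi''(h)\,|\nabla h|^2 .
$$

We have $|u|\le2\varepsilon$, $|f|\le C/\varepsilon$ and $|\nabla u(X_i)-\nabla h(X_i)|\le d^2/\varepsilon^2$. So (14) gives

$$
|\nabla h(X_1)-\nabla h(X_2)|\le C\big(\varepsilon d^{\alpha/4}+\varepsilon^{-1}d^{1/4}+\varepsilon^{-2}d^2\big).
$$

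With $\varepsilon=d^{(1-\alpha)/8}$, the right side is at most $Cd^{(1+\alpha)/8}$. ∎

By (c), the printed inequality for all $n$ and $p$ would make every $p$-harmonic function in every dimension $C^{1,1/8}$. I know of no such bound, and the argument of [ABM] does not address it.
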